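\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{\scshape Definition}

\newcommand\F{{\mathbb F}}
\newcommand\Z{{\mathbb Z}}
\newcommand\U{{\mathcal U}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hdim}{Hdim}

\title{Hausdorff dimensions of finitely generated self-similar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Groups acting on trees, automaton groups, Hausdorff dimension, computability}
\subjclass[2020]{20E08, 20E18, 20F10, 68Q45}

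\begin{document}

\begin{abstract}
We construct a level-transitive, recurrent automaton group on the binary tree whose closure has transcendental Hausdorff dimension. We prove that no algorithm approximates the dimension of an automaton group, and that the dimensions of finitely generated self-similar groups are exactly the upper semicomputable numbers in $[0,1)$.
\end{abstract}

\maketitle

\section{Introduction}
A finitely generated self-similar group is specified by a finite table, and its Hausdorff dimension measures how many portraits its elements have. We ask which numbers arise in this way, and whether they can be computed from the table.

\subsection{Hausdorff dimension}
Let $X$ be a finite alphabet with at least two letters. For a group $G$ of isometries of the rooted tree $X^*$, let $G_n$ be its image in $\Sym(X^n)$. By~\cite{abercrombie,barneashalev}, the Hausdorff dimension of the closure $\overline G$ is
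\[\Hdim(G)=\liminf_{n\to\infty}\frac{\log\#G_n}{\log\#(\Aut X^*)_n}.\]
Finite generation alone does not restrict this number. Ab\'ert and Vir\'ag~\cite{abertvirag} showed that finitely generated groups on the binary tree realize all of $[0,1]$, and Siegenthaler~\cite{siegenthaler} gave explicit spinal groups of transcendental dimension. These constructions do not provide self-similar groups.

\subsection{Self-similar groups}
Grigorchuk~\cite[Problem~7.1]{grigorchuk} asked which dimensions self-similar groups have, and in particular whether they are rational. Bartholdi~\cite{bartholdi} proved rationality for regularly branched groups on the binary tree. Bartholdi and Noce~\cite{bartholdinoce} showed that the portraits of a closed regularly branched group form a regular tree language, and deduced that its dimension is computable; see also~\cite{algorithm}.

On larger alphabets the dimension may be irrational because it involves a ratio of logarithms. \v{S}uni\'c~\cite{sunic} noticed this for the Hanoi Towers group, and restated the question for groups of $p$-adic isometries, where no such ratio occurs. For $p=2$ these are all groups acting on the binary tree. Fari\~na-Asategui~\cite{spectra} then realized every number in $[0,1]$ by a closed self-similar group. His groups are not topologically finitely generated, and he asked what happens for those that are.

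Fari\~na-Asategui and Garciarena~\cite{bsv} found further finitely generated examples in which logarithms make the dimension transcendental. They observed that a certain power series $S_G$, which records the orders of the $G_n$, is a rational function in all finitely generated self-similar examples studied, and asked whether this is always so~\cite[Question~1]{bsv}. On the binary tree, a positive answer would force the dimension to be rational.

\subsection{Main results and their consequences}
Our first result settles the rationality question for groups generated by finite automata.

\begin{theorem}[= Theorem~\ref{thm1}]\label{thmA}
There is a level-transitive, recurrent automaton group $\Gamma$ on the binary tree such that
\[\Hdim(\Gamma)\in\mathbb Q+\frac1{1792}\sum_{k\ge0}\frac{2^k}{64^{2^k}}.\]
In particular, $\Hdim(\Gamma)$ is transcendental.
\end{theorem}

The group $\Gamma$ is explicit, and we determine its closure. The next two results show that, over arbitrary alphabets, the computability theorem of~\cite{bartholdinoce} fails completely once the branching hypothesis is dropped.

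\begin{theorem}[= Theorem~\ref{thm2}]\label{thmB}
Fix $0<\varepsilon<1/2$. No algorithm decides, given an automaton group whose dimension is either less than $\varepsilon$ or greater than $1-\varepsilon$, which of the two holds.
\end{theorem}

A real number is \emph{upper semicomputable} if it is the infimum of a computable sequence of rationals.

\begin{theorem}[= Theorem~\ref{thm3}]\label{thmC}
A real number is the dimension of a finitely generated self-similar group if and only if it is upper semicomputable and lies in $[0,1)$.
\end{theorem}

This is an analogue of the theorem of Hochman and Meyerovitch~\cite{hm} on entropies of multidimensional shifts of finite type. The ``only if'' direction is essentially contained in~\cite{spectra}.

\begin{corollary}
The series $S_\Gamma$ is not a rational function, so~\cite[Question~1]{bsv} has a negative answer.
\end{corollary}

\begin{corollary}
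There is a finitely generated self-similar group whose dimension is not a computable number.
\end{corollary}

The groups of Theorems~\ref{thmB} and~\ref{thmC} are not level-transitive, and their alphabets vary. We do not know whether a single automaton group can have uncomputable dimension, nor whether a finitely generated contracting group on the binary tree can have irrational dimension.

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:binary} we define $\Gamma$ and find its closure. In Section~\ref{sec:languages} we build groups whose dimension records the density of a language. The theorems and their corollaries are proved in Section~\ref{sec:main}.

\section{Self-similar groups}\label{sec:prelim}

\subsection{Groups of isometries of rooted trees}
Isometries are composed as functions. The \emph{state} of $g\in\Aut X^*$ at $v\in X^*$ is the isometry $g@v$ such that $g$ maps $vw$ to $g(v)\,(g@v)(w)$.

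\begin{dfn}[Self-similar, recurrent and automaton groups]
A group $G\le\Aut X^*$ is \emph{self-similar} if it contains all states of its elements. It is \emph{recurrent} if moreover, for all $v$, the map $g\mapsto g@v$ sends the stabilizer of $v$ onto $G$. It is an \emph{automaton group} if it has a finite generating set closed under taking states. It is \emph{level-transitive} if it is transitive on every $X^n$.
\end{dfn}

Let $V_n(G)\le\Sym(X)^{X^n}$ be the kernel of $G_{n+1}\to G_n$, and put
\[\delta_n(G)=\frac{\log\#V_n(G)}{(\#X)^n\log(\#X)!}.\]
If this sequence converges, then its limit is $\Hdim(G)$.

\subsection{Portraits as polynomials}
For $X=\F_2$ we write portraits as Kaloujnine's tableaux~\cite{kaloujnine}. Let $x_0,x_1,\dots$ be the coordinate functions on $X^\omega$. They generate an $\F_2$-algebra in which $x_i^2=x_i$, with basis the squarefree monomials. We use throughout the convention
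\[x_i=1\qquad\text{for }i<0.\]
Let $R_n$ be the algebra generated by the $x_i$ with $i\le n$, and let $T_n=\prod_{i\le n}x_i$. Thus $R_n=\F_2$ and $T_n=1$ for $n<0$. For $a\ge0$, the linear map $\partial_a$ deletes $x_a$ from the monomials containing it and kills the others.

A subspace is \emph{monomial} if it is spanned by a set of monomials closed under taking divisors. The product of two subspaces is the span of the products of their elements. Sums and products of monomial subspaces are monomial.

Write $\phi^g=\phi\circ g$. For an isometry $g$ we have $x_n^g=x_n+g(n)$, where the \emph{entry} $g(n)\in R_{n-1}$ is the portrait of $g$ on level $n$. We set $g(n)=0$ for $n<0$. We identify $g$ with its \emph{tableau} $(g(n))_{n\ge0}$, so that $\Aut X^*$ is also the vector space $\prod_nR_{n-1}$.

The notation $g^h$ means entrywise substitution, never conjugation. Congruences between tableaux are congruences of vectors. Let $[\nu]_a$ be the tableau with entry $\nu$ on level $a$ and zero elsewhere. Then
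\begin{equation}\label{eq:law}
gh=g^h+h,\qquad ghg^{-1}=(g^h+g+h)^{g^{-1}},\qquad \phi^{[\nu]_a}=\phi+\nu\,\partial_a\phi,
\end{equation}
and every $g$ is the convergent product $[g(0)]_0[g(1)]_1[g(2)]_2\cdots$.

\section{A group acting on the binary tree}\label{sec:binary}

\subsection{The generators}

\begin{dfn}[The group $\Gamma$]
Define isometries $u_j$ and $f_r$, with $j$ read modulo $2$ and $r$ modulo $6$, by
\begin{align*}
u_j(n)&=x_{n-3}x_{n-6}&&\text{if }n\equiv j\pmod2,\\
f_r(n)&=(x_{n-4}x_{n-5}\cdots x_{n-13})\,(x_{n-15}x_{n-18}x_{n-21}\cdots)&&\text{if }n\equiv r\pmod6,
\end{align*}
all other entries being zero. Let $F$ be the finite group generated by the $[T_{n-4}]_n$ with $0\le n\le12$ and the $[x_{n-3}]_n$ with $3\le n\le5$. Set
\[\Gamma=\langle F,u_0,u_1,f_0,\dots,f_5\rangle.\]
\end{dfn}

Here is the idea. Modulo lower terms, $u_{n+1}$ acts as a unipotent Jordan block on the module generated by $x_{n-11}$, and likewise for $x_{n-13}$. The entry $f_n(n)$ contains both variables, so it generates a cyclic submodule of a tensor product of two Jordan blocks. In characteristic $2$, the dimension of this submodule jumps exactly at the powers of $2$. The remaining variables of $f_n(n)$ serve to reproduce the submodule at exponentially many places in the tree.

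\begin{lem}\label{lem:automaton}
The group $\Gamma$ is a level-transitive, recurrent automaton group.
\end{lem}
\begin{proof}
By induction on $n\le12$, conjugating by the $[1]_a$ with $a<n$, we see that $F$ contains $[\phi]_n$ for all $\phi\in R_{n-4}$.

The entry of $g@x$ on level $n$ is obtained from $g(n+1)$ by setting $x_0=x$ and lowering the other indices. Hence $F$ is self-similar, $u_j@1=u_{j-1}$ and $f_r@1=f_{r-1}$. The state $u_j@0$ is $u_{j-1}$ with its entries on levels $2$ and $5$ deleted. The state $f_r@0$ is $f_{r-1}$ with some entries deleted: those on levels $3,\dots,12$ if $3\nmid r$, and those on all levels $\ge5$ if $3\mid r$. So the union of $F$ and the cosets $Fu_j$, $Ff_r$ is a finite generating set closed under taking states.

Let $h=[1]_0$. By~\eqref{eq:law} we have $u_0hu_0^{-1}=h[x_3]_6$, so $[x_3]_6\in\Gamma$. Similarly $f_1hf_1^{-1}$ is an element of $F$ times $[(x_1\cdots x_9)^{f_1^{-1}}]_{13}$. The truncation of $f_1$ to levels $\le12$ lies in $F$, so a conjugation gives $[x_1\cdots x_9]_{13}\in\Gamma$.

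These two elements have states $[x_2]_5$ and $[T_8]_{12}$ at $1$. Every other generator is the state at $1$ of a generator. Multiplying on the left by $h$ if necessary, we find that the stabilizer of $1$ projects onto $\Gamma$. As $\Gamma$ is transitive on $X$, induction on the level shows that it is recurrent and level-transitive.
\end{proof}

\subsection{Invariant spaces of polynomials}
For $n\in\Z$ and $i\ge0$, put
\[h_{n,i}=x_{n-3}x_{n-9}\cdots x_{n-6i+3}\quad(i\text{ factors}),\qquad p_{n,i}=h_{n,i}\,x_{n-6i},\]
\[I_n=\sum_{i\ge0}h_{n,i}R_{n-6i-4},\qquad S_n=I_n+\sum_{i\ge0}\F_2\,p_{n,i}.\]
These are monomial subspaces, and $I_n=R_{n-4}+x_{n-3}I_{n-6}\subseteq R_{n-3}$. Note that $p_{n,i}\in I_n$ if $n-6i<0$.

Let $\U^0$ be the closed group generated by all $[\nu]_a$ with $\nu\in I_a$. Let $\U$ be the closed group generated by $\U^0$, $u_0$ and $u_1$. Every $\gamma\in\U$ satisfies $\gamma(n)\in R_{n-3}$ for all $n$, since this condition defines a closed group. Therefore
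\begin{equation}\label{eq:head}
(x_{n-3}\psi)^\gamma\equiv x_{n-3}\psi^\gamma\pmod{R_{n-6}}\qquad(\psi\in R_{n-6},\ \gamma\in\U).
\end{equation}

\begin{lem}\label{lem:S}
The spaces $I_n$ and $S_n$ are $\U$-invariant. Modulo $I_n$, the monomial $p_{n,i}$ is fixed by $\U^0$ and by $u_{n+1}$, and is sent to $p_{n,i}+p_{n,i+1}$ by $u_n$.
\end{lem}
\begin{proof}
For $n<0$ both spaces are $\F_2$. For $n\ge0$, the assertion on $p_{n,0}=x_n$ follows from $x_n^\gamma=x_n+\gamma(n)$ for the generators $\gamma$. The rest follows from the case $n-6$ and~\eqref{eq:head}.
\end{proof}

Call an index $e\ge0$, or the variable $x_e$, \emph{$n$-rigid} if
\[n-10\le e\le n-4,\qquad\text{or}\qquad e\le n-12\text{ and }e\equiv n\pmod3.\]
Let $m_n$ be the product of the $n$-rigid variables, so that $f_n(n)=m_nx_{n-11}x_{n-13}$. Let $m_{n,e}$ be the product of those of index greater than $e$. Let $P_n$ be spanned by the divisors of $m_n$ and of the monomials $(m_n/x_e)T_{e-3}$, where $e$ is $n$-rigid. Finally put
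\[J_n=P_nI_{n-11}S_{n-13}+P_nS_{n-11}I_{n-13}\subseteq R_{n-4}.\]

\begin{lem}\label{lem:J}
The following hold for $n\ge0$.
\begin{enumerate}[label=(\roman*)]
\item The spaces $P_n$ and $J_n$ are monomial and $\U$-invariant.
\item If $n\le12$ then $J_n=R_{n-4}$. In general, $J_n$ contains every element of $R_{n-4}$ not involving $x_e$, for any $e\ge0$ with $n-10\le e\le n-4$. In particular $R_{n-5}\subseteq J_n$.
\item Every monomial of $J_n$ divides a monomial of $J_n$ that lacks at most one $n$-rigid variable.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By Lemma~\ref{lem:S}, it suffices to show that $P_n$ is invariant under $[\nu]_a$ for each monomial $\nu\in R_{a-3}$. Let $\pi\in P_n$ be a monomial containing $x_a$. If $\pi$ divides $(m_n/x_e)T_{e-3}$ with $a<e$, then so does $\nu\partial_a\pi$. Otherwise $a$ is $n$-rigid, and $\nu\partial_a\pi$ divides $(m_n/x_a)T_{a-3}$.

(ii) For $n\le12$ we have $T_{n-4}=m_nx_{n-11}$. For $e$ as stated we have $T_{n-4}/x_e=(m_n/x_e)T_{e-3}\,x_{n-11}$. Both lie in $P_nS_{n-11}\subseteq J_n$.

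(iii) This is clear from the definition of $P_n$.
\end{proof}

\subsection{Invariant spaces of tableaux}
Define $M_n=I_n$ for $0\le n\le5$, and $M_n=J_n\oplus x_{n-3}M_{n-6}$ for $n\ge6$. These are monomial subspaces of $I_n$, and $M_n=I_n$ for $n\le12$. They are $\U$-invariant by~\eqref{eq:head} and Lemma~\ref{lem:J}. Put $M=\prod_nM_n$.

Define an operator $\sigma$ on tableaux by $(\sigma g)(n)=x_{n-3}\,g(n-6)$. Then $\sigma M\subseteq M$, and~\eqref{eq:head} gives
\begin{equation}\label{eq:sigma}
(\sigma g)^\gamma\equiv\sigma(g^\gamma)\pmod M\qquad(\gamma\in\U).
\end{equation}

In the power series ring $\F_2[[s,t]]$ put $w=s+t+st$, so that $1+w=(1+s)(1+t)$. For $q=\sum q_{ik}s^it^k$, set
\[\langle q\rangle_n=\sum q_{ik}\,p_{n-11,i}\,p_{n-13,k}.\]
The sum runs over the pairs $(i,k)$ whose \emph{ends} $n-11-6i$ and $n-13-6k$ are both non-negative.

\begin{dfn}[The spaces $K$ and $K^+$]
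Let $r\in\Z/6$, let $e\ge-3$ be an integer with $e\equiv r\pmod3$, let $\rho\in R_{e-3}$, and let $q$ lie in the subring $\F_2[[w]]$. The tableau $L(r,e,\rho,q)$ has entry
\[m_{n,e}\,\rho\,\langle q\rangle_n\qquad\text{if }n\equiv r\pmod6\text{ and }n\ge e+12,\]
and zero on all other levels. Let $K$ be the closed span of $M$ and all the $\sigma^jL(r,e,\rho,q)$ with $j\ge0$. Define $K^+$ in the same way, allowing only $e\ge0$.
\end{dfn}

For each $r$ there is exactly one admissible $e<0$. For this $e$ we abbreviate $L(r,e,1,q)$ to $L(r,q)$. Note that $f_r\equiv L(r,1)\pmod M$.

\begin{lem}\label{lem:K}
The spaces $M\subseteq K^+\subseteq K$ are $\U$-invariant, and are closed subgroups of $\U^0$. Modulo $K^+$, the tableau $\sigma^jL(r,q)$ is fixed by $\U^0$ and by $u_r$, and is sent to $\sigma^jL(r,(1+w)q)$ by $u_{r+1}$.
\end{lem}
\begin{proof}
Let $\gamma$ be a generator of $\U$. Put $q'=(1+w)q$ if $\gamma=u_{r+1}$, and $q'=q$ otherwise. Let $n\equiv r\pmod 6$ with $n\ge e+12$. Since $m_{n,e}\rho\in P_n$, Lemma~\ref{lem:S} gives
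\[(m_{n,e}\,\rho\,\langle q\rangle_n)^\gamma\equiv(m_{n,e}\,\rho)^\gamma\langle q'\rangle_n\pmod{J_n}.\]
Expand $m_{n,e}^\gamma=\prod(x_a+\gamma(a))$ according to the largest $a$ for which $\gamma(a)$ is chosen. This yields
\[(m_{n,e}\,\rho)^\gamma=m_{n,e}\,\rho^\gamma+\sum_{a>e}m_{n,a}\,\rho_a,\qquad\rho_a=\gamma(a)\Big(\rho\prod_{e<b<a}x_b\Big)^\gamma,\]
where $a$ and $b$ run over $n$-rigid indices.

If $a\ge n-10$, then $m_{n,a}\rho_a\langle q'\rangle_n$ does not involve $x_a$, so it lies in $J_n$. If $a\le n-12$, then $\rho_a$ lies in $R_{a-3}$ and does not depend on $n$. Hence
\begin{equation}\label{eq:L}
L(r,e,\rho,q)^\gamma\equiv L(r,e,\rho^\gamma,q')+\sum_{a=e+3,\,e+6,\dots}L(r,a,\rho_a,q')\pmod M.
\end{equation}
With~\eqref{eq:sigma}, this proves invariance and the last assertion.

Every $k\in K$ has $k(n)\in I_n$ for all $n$, so $K\subseteq\U^0$. By~\eqref{eq:law}, the three spaces are closed subsemigroups of a profinite group, hence subgroups.
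\end{proof}

Two consequences of the lemma and~\eqref{eq:law} will be used. The coset $Mg$ equals $M+g$ for every $g\in\U$. The linear projection $K\to K/K^+$ is a group homomorphism, so $K^+$ is normal in $K$.

Next, let $k\in\U$ and $n\equiv j\pmod2$. Then
\begin{equation}\label{eq:u}
(u_j^k+u_j)(n)=x_{n-3}\,k(n-6)+k(n-3)\,x_{n-6}^k,
\end{equation}
and the last term lies in $R_{n-6}$. Let $\sigma_jk$ be the part of $\sigma k$ on the levels of parity $j$. By~\eqref{eq:law},
\begin{equation}\label{eq:conj}
u_jku_j^{-1}\equiv(k+\sigma_jk)^{u_j^{-1}}\pmod M.
\end{equation}
So $u_0$ and $u_1$ normalize $K$. They also commute modulo $K$, because~\eqref{eq:u} gives $u_0u_1\equiv u_0+u_1\equiv u_1u_0\pmod M$.

Let $\Delta$ be the closed group generated by $K$, $u_0$ and $u_1$. It contains $\Gamma$. The quotient $\Delta_n/K_n$ is abelian, $2$-generated and of exponent at most $2^n$. Hence
\begin{equation}\label{eq:samedim}
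\Hdim(\Delta)=\Hdim(K).
\end{equation}

We now split $K$ into independent parts. Let $L^\circ(r,e,\rho,q)$ be obtained from $L(r,e,\rho,q)$ by keeping only the terms whose two ends both exceed $e-3$. If an end $\tau$ is at most $e-3$, then $x_\tau$ can be absorbed into $\rho$, and the term lies in $J_n$. So $L^\circ\equiv L\pmod M$, and every element of $K$ has the form
\begin{equation}\label{eq:decomp}
k_0+\sum_{j,r,e,\rho}\sigma^jL^\circ(r,e,\rho,q_{j,r,e,\rho}),
\end{equation}
with $k_0\in M$ and $\rho$ running over the monomials of $R_{e-3}$. For $K^+$ only $e\ge0$ is needed.

\begin{lem}\label{lem:disjoint}
On each level $n$, the terms of the sum $\sum_{j,r,e,\rho}$ in~\eqref{eq:decomp} involve pairwise disjoint sets of monomials, none of which lies in $M_n$.
\end{lem}
\begin{proof}
The first of $x_{n-3},x_{n-9},\dots$ that is missing from a monomial determines $j$, so we may assume $j=0$. Consider
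\[\mu=m_{n,e}\,\rho\,p_{n-11,i}\,p_{n-13,k},\]
with ends $\tau_1,\tau_2$ non-negative and greater than $e-3$. The largest $n$-rigid index missing from $\mu$ is $e$, and none is missing if $e<0$. Thus $\mu$ determines $e$, and then $\rho$, $i$ and $k$.

Suppose $\mu\in J_n$. Then $\mu$ divides a product $\Pi=\pi\nu_1\nu_2$ with
\begin{gather*}
\pi\in\{m_n,\ (m_n/x_{e'})T_{e'-3}\},\\
\nu_1\in\{p_{n-11,l},\ h_{n-11,l}T_{n-15-6l}\},\qquad\nu_2\in\{p_{n-13,l'},\ h_{n-13,l'}T_{n-17-6l'}\},
\end{gather*}
where at least one of $\nu_1,\nu_2$ has the second form. Apart from the factors $T$, these three monomials use three disjoint sets of indices: the $n$-rigid ones, $\{n-11,n-14,\dots\}$ and $\{n-13,n-16,\dots\}$. Let $T_\theta$ be a factor $T$ of largest index.

Suppose that $\theta\ge0$ and that $T_\theta$ belongs to $\nu_1$. If $i\le l$, then $x_{\tau_1}$ divides $\mu$ but not $\Pi$. If $i>l$, the same is true of $x_{\theta+1}$. So this case is impossible, and likewise for $\nu_2$.

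Hence either $\theta<0$, or $\theta=e'-3$. In the latter case $x_{e'}$ does not divide $\Pi$, so $e'\le e$. In both cases $\tau_1,\tau_2>\theta$. As $x_{\tau_1}x_{\tau_2}$ divides $\Pi$, both $\nu_1$ and $\nu_2$ have the first form, a contradiction.
\end{proof}

\subsection{The closure of $\Gamma$}
The next lemma allows us to replace $I_a$ by the smaller space $M_a$ in substitutions.

\begin{lem}\label{lem:hole}
Let $\phi\in R_{n-4}$ be a monomial lacking at most one $n$-rigid variable. For every $a\ge0$ and every monomial $\nu\in I_a$, there is $\nu'\in M_a$ with $\nu\,\partial_a\phi=\nu'\,\partial_a\phi$.
\end{lem}
\begin{proof}
We may assume that $x_a$ divides $\phi$. Write $\nu=h_{a,i}\rho$ with $\rho\in R_{b-4}$ and $b=a-6i$. If $b\le12$, then already $\nu\in M_a$.

Otherwise the interval $[b-9,b-4]$ contains two indices congruent to $n$ modulo $3$. Both are $n$-rigid, so for one of them, say $e$, the variable $x_e$ divides $\partial_a\phi$. Deleting $x_e$ from $\rho$, if it occurs, does not change $\nu\partial_a\phi$. By Lemma~\ref{lem:J}(ii) it puts $\rho$ in $J_b$, and hence $\nu$ in $M_a$.
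\end{proof}

\begin{prop}\label{prop:closure}
We have $\overline\Gamma=\Delta$.
\end{prop}
\begin{proof}
A proper closed subgroup of a pro-$2$ group lies in an open subgroup of index $2$. It therefore suffices to show that a continuous homomorphism $\chi\colon\Delta\to\F_2$ that vanishes on $\Gamma$ vanishes on $K$.

Define linear forms $\chi_n$ on $M_n$ by $\chi_n(\phi)=\chi([\phi]_n)$. Then $\chi(k)=\sum_n\chi_n(k(n))$ for $k\in M$.

\smallskip
\emph{Step 1: for $n\ge2$, the restriction of $\chi_n$ to $J_n$ is invariant under $\U^0$ and $u_{n+1}$.}
Conjugating $[\phi]_n$ by $[\nu]_a$ gives
\begin{equation}\label{eq:kill}
\chi_n(\nu\,\partial_a\phi)=0\qquad(a<n,\ \nu\in M_a,\ \phi\in M_n).
\end{equation}
Taking $\nu=1$, we see that $\chi_n$ kills every proper divisor of a monomial of $M_n$.

Let $\phi\in J_n$ and $\nu\in I_a$ be monomials, and let $\tilde\phi$ be a multiple of $\phi$ as in Lemma~\ref{lem:J}(iii). The element $\nu\partial_a\tilde\phi\in J_n$ is killed by $\chi_n$, by Lemma~\ref{lem:hole} and~\eqref{eq:kill}. The element $\nu\partial_a\phi$ is zero or divides it, so is killed too. This proves invariance under $\U^0$.

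Let $u=u_{n+1}$. By~\eqref{eq:law} and~\eqref{eq:u}, the only entries of $u[\phi]_nu^{-1}$ are $\phi^{u^{-1}}$ on level $n$ and an element of $R_{n-3}$ on level $n+3$. The latter is killed by $\chi_{n+3}$, since its monomials properly divide $T_{n-2}\in M_{n+3}$. Hence $\chi_n(\phi^{u^{-1}})=\chi_n(\phi)$.

\smallskip
\emph{Step 2: $\chi$ vanishes on $M$.}
We prove $\chi_n=0$ by induction on $n$. Since $\chi(F)=0$, this holds for $n\le5$, and $\chi_n(J_n)=0$ for $n\le12$.

Let $n\ge13$; we first show $\chi_n(J_n)=0$. Put $f=f_n$, and take $a\in\{n-8,n-10,n-11,n-13\}$ and $\nu\in M_a$. The variable $x_a$ occurs in no entry $f(b)$ with $b>n$. For $b\le n$ we have $\nu\partial_af(b)\in J_b$. Indeed, if $a\ge b-10$ this follows from Lemma~\ref{lem:J}(ii). In the remaining non-zero cases, $b=n$ and $a\in\{n-11,n-13\}$, and it follows from the definition of $J_n$.

So $f[\nu]_af^{-1}$ lies in $M$, has entry $(\nu\partial_af(n))^{f^{-1}}$ on level $n$, and has no entries beyond. By induction, Step~1 and Lemma~\ref{lem:hole}, we obtain
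\begin{equation}\label{eq:fkill}
\chi_n(\nu\,\partial_af(n))=0\qquad\text{for these four values of $a$ and all }\nu\in I_a.
\end{equation}

We claim that $\chi_n$ kills $P_nI_{n-11}x_{n-13}$. Let $\nu\in I_{n-11}$ be a monomial. The monomial $\phi=m_n\nu x_{n-13}$ is killed by~\eqref{eq:fkill}. As proper divisors are killed, it remains to treat $\mu=(m_n/x_e)T_{e-3}\,\nu\,x_{n-13}$ for $n$-rigid $e$.
\begin{itemize}
\item If $x_e$ divides $\nu$, then $T_{e-3}\nu\in I_{n-11}$, because $x_e$ divides no $h_{n-11,i}$. So $\mu=m_n(T_{e-3}\nu)x_{n-13}$ has just been treated.
\item If $e=n-8$, then $\mu=T_{e-4}\,\partial_ef(n)$, and~\eqref{eq:fkill} applies.
\item Otherwise $x_{e-3}$ divides $\phi$ and $\mu=T_{e-4}\,\partial_e\phi$, so Step~1 applies.
\end{itemize}
This proves the claim.

The $\psi\in S_{n-13}$ with $\chi_n(P_nI_{n-11}\psi)=0$ form a subspace that contains $x_{n-13}$ and is invariant under $\U^0$ and $u_{n+1}$. Applying the $[\nu]_{n-13}$, we see that it contains $I_{n-13}$. By Lemma~\ref{lem:S} it is all of $S_{n-13}$. The same argument applies with $n-11$ and $n-13$ exchanged, and with $n-10$ in place of $n-8$. Thus $\chi_n(J_n)=0$.

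Finally let $n\ge6$, $u=u_n$ and $\psi\in M_{n-6}$. By~\eqref{eq:u}, the only entries of $u[\psi]_{n-6}u^{-1}$ are $\psi^{u^{-1}}$ on level $n-6$ and $x_{n-3}\psi^{u^{-1}}$ on level $n$. Since $\chi_{n-6}=0$, we get $\chi_n(x_{n-3}M_{n-6})=0$. This completes the induction.

\smallskip
\emph{Step 3: $\chi$ vanishes on $K^+$.}
By Step~2, $\chi$ is constant on $g+M$ for each $g\in K$. In particular $\chi(g^h)=\chi(gh)=\chi(g)$ for all $h\in M$.

Suppose $\chi(K^+)\ne0$. By continuity, there is a largest $n$ such that $\chi$ is non-zero on the group of those $k\in K^+$ that vanish on all levels $<n$. On this group $\chi(k)=\lambda(k(n))$ for a linear form $\lambda$. By Lemma~\ref{lem:disjoint}, some
\[\ell=\sigma^jL^\circ(r,e,\rho,q),\qquad e\ge0,\quad\rho\text{ a monomial},\]
vanishes on all levels $<n$ and has $\lambda(\ell(n))\ne0$.

The tableau $\ell$ is $\rho$ times a tableau in the variables of index $>e-3$. So it still vanishes on levels $<n$ if $\rho$ is changed. If $\rho$ lacked a variable $x_a$ with $0\le a\le e-3$, then conjugating $x_a\ell$ by $[1]_a$ would give $\lambda(\ell(n))=0$. Hence $\rho=T_{e-3}$.

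Let $g=\sigma^jL(r,q)$ and $h=[T_{e-4}/x_{e-6}]_e$. We have $h\in M$ by Lemma~\ref{lem:J}(ii). In~\eqref{eq:L}, applied to $L(r,q)$ and $h$, the only non-zero $\rho_a$ is
\[\rho_e=(T_{e-4}/x_{e-6})\,x_{e-3}x_{e-6}x_{e-9}\cdots=T_{e-3}.\]
So $g^h\equiv g+\ell\pmod M$, and $\chi(g+\ell)=\chi(g)$. The element $k=g^{-1}(g+\ell)$ lies in $K^+$, vanishes on levels $<n$, and has $k(n)=\ell(n)$. Thus $\lambda(\ell(n))=\chi(k)=0$, a contradiction.

\smallskip
\emph{Step 4: $\chi$ vanishes on $K$.}
Now $\chi$ is a linear form on $K/K^+$. For fixed $r$, the rule $\sigma^jq\mapsto\chi(\sigma^jL(r,q))$ defines a continuous linear form on $\F_2[[\sigma,w]]$. By~\eqref{eq:conj} and Lemma~\ref{lem:K}, conjugation by $u_r$ and by $u_{r+1}$ corresponds to multiplication by $1+\sigma$ and by $(1+w)^{-1}$ respectively. The form is invariant under both, so it kills the maximal ideal. Its value at $1$ is $\chi(f_r)=0$.
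\end{proof}

\section{Groups attached to languages}\label{sec:languages}

Let $Y$ be an alphabet, and let $Y^+$ be its set of non-empty words. Let $\ell\ge5$ be a prime, let $\Omega$ be the projective line over $\F_\ell$, and put
\[X=Y\times\Omega,\qquad A_0=\mathrm{PSL}_2(\F_\ell),\qquad A_1=\Alt(\Omega),\qquad\beta_i=\frac{\#Y\log\#A_i}{\log(\#X)!}.\]
For fixed $Y$ we have $\beta_0\to0$ and $\beta_1\to1$ as $\ell\to\infty$.

Fix a $3$-cycle $c\in A_1$. By Jordan's theorem, a primitive group containing a $3$-cycle contains the alternating group, so $\langle A_0,c\rangle=A_1$. The three groups $c^iA_0c^{-i}$ then generate a normal subgroup of the simple group $A_1$, hence all of it.

We use three kinds of isometries of $X^*$. First, $\Aut Y^*$ acts on the $Y$-coordinates. Second, a function $\lambda\colon Y^+\to\F_3$ acts by
\[(y_1,\omega_1)(y_2,\omega_2)\cdots\mapsto(y_1,c^{\lambda(y_1)}\omega_1)(y_2,c^{\lambda(y_1y_2)}\omega_2)\cdots.\]
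Its state at $(y,\omega)$ is the function $\lambda(y\,\cdot)$, and its conjugates under $\Aut Y^*$ are its translates.

The third kind adapts a construction of P.~Neumann~\cite{neumann}. Let $D=A_0^Y$ act on the first letter of words in $X^*$. For $d\in D$, let $\tilde d$ fix $X$ and have state $\tilde d$ at every $(y,0)$, state $d$ at every $(y,\infty)$, and trivial states at the other letters. Let $N$ be the automaton group generated by all $d$ and $\tilde d$.

\begin{prop}\label{prop:density}
Let $H\le\Aut Y^*$, and let $\Lambda$ be a set of functions $Y^+\to\F_3$. Let $\Sigma\subseteq Y^+$ be the union of the $H$-translates of their supports. If $\#(\Sigma\cap Y^n)/\#Y^n\to\delta$, then $G=\langle N,H,\Lambda\rangle$ has dimension $(1-\delta)\beta_0+\delta\beta_1$.
\end{prop}
\begin{proof}
Let $x=(y,\omega)\in X$. As $A_0$ is $2$-transitive, there are $a,b\in D$ such that $a(y,0)=b(y,0)=x$, and such that the images of $Y\times\{0,\infty\}$ under $a$ and $b$ meet only in $x$. The commutator of $a\tilde d_1a^{-1}$ and $b\tilde d_2b^{-1}$ acts as $[\tilde d_1,\tilde d_2]$ on $xX^*$ and trivially elsewhere. Exchanging $0$ and $\infty$ gives $[d_1,d_2]$ in the same way. Since $D$ is perfect, $N$ contains a copy of $N$ acting on $xX^*$ alone. By induction, it contains a copy of $D$ acting at any given vertex.

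For $v\in Y^+$, put $A(v)=A_1$ if $v\in\Sigma$, and $A(v)=A_0$ otherwise. Let $W$ be the group of isometries that fix all $Y$-coordinates and whose portrait, at each vertex lying over $v\in Y^*$, belongs to $\prod_{y\in Y}A(vy)$. Then $\delta_n(W)\to(1-\delta)\beta_0+\delta\beta_1$.

The group $H$ normalizes $W$, so $G\le WH$. Since $\log\#H_n=o((\#X)^n)$, this gives the upper bound.

For the lower bound, fix $v\in Y^n$ and $y\in Y$. By the first paragraph, $V_n(G)$ contains the copy of $A_0$ acting on $\{y\}\times\Omega$ at any single vertex over $v$. If $vy\in\Sigma$, then $G$ contains a function $\lambda$ with $\lambda(vy)\ne0$. Conjugating by its powers yields the copies of $c^iA_0c^{-i}$ at each such vertex, and hence that of $A_1$. So $V_n(G)\ge V_n(W)$.
\end{proof}

\section{Main results}\label{sec:main}

\begin{thm}\label{thm1}
The group $\Gamma$ is a level-transitive, recurrent automaton group. With $\kappa=\sum_{k\ge0}2^k64^{-2^k}$, the number $\Hdim(\Gamma)-\kappa/1792$ is rational, and $\Hdim(\Gamma)$ is transcendental.
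\end{thm}
\begin{proof}
The first assertion is Lemma~\ref{lem:automaton}. By Proposition~\ref{prop:closure} and~\eqref{eq:samedim}, we must compute the dimension of the vector space $K$ truncated to levels $\le n$.

Let $b(n)$ be the dimension of the span of the $L^\circ(r,e,\rho,q)$, truncated to these levels. Put $a(n)=b(n)+\sum_{0\le i\le n}\dim J_i$. By Lemma~\ref{lem:disjoint},
\[\log_2\#K_{n+1}=a(n)+a(n-6)+a(n-12)+\cdots+O(n).\]
Since $\log_2\#(\Aut X^*)_{n+1}=2^{n+1}-1$, we get
\begin{equation}\label{eq:total}
\Hdim(\Gamma)=\frac{32}{63}\lim_{n\to\infty}\frac{a(n)}{2^n},
\end{equation}
provided the limit exists.

\emph{The spaces $J_n$.} Encode a monomial of $R_{n-1}$ by the word of exponents of $x_{n-1},\dots,x_0$. As $n$ varies, the monomials of each of $P_n$, $I_{n-11}$, $S_{n-11}$, $I_{n-13}$ and $S_{n-13}$ form a prefix-closed regular language, directly from the definitions. Unions and letterwise maxima preserve these two properties, so the same holds for $J_n$.

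Thus $2^{-n}\dim J_n$ is the probability that a finite Markov chain with rational transitions avoids an absorbing state for $n$ steps. It converges to a rational number, and so does $2^{-n}\sum_{i\le n}\dim J_i$.

\emph{The term $b(n)$.} Let $e\ge2$. On level $e+12+3l$, the tableau $L^\circ(r,e,\rho,q)$, for the matching $r$, records exactly the coefficients $q_{ik}$ with $i\le\lceil l/2\rceil$ and $k\le\lfloor l/2\rfloor$. Let $d(l)$ be the dimension of the image of $\F_2[[w]]$ in
\[\F_2[s,t]/(s^{\lceil l/2\rceil+1},t^{\lfloor l/2\rfloor+1}),\]
and put $d(-1)=0$. For $l\ge0$, the number $d(l)$ is the nilpotency index of $w$ in this ring.

Let $Q$ be the least power of $2$ exceeding $\lceil l/2\rceil$. Then $w^Q=s^Q+t^Q+s^Qt^Q=0$. If $Q\ge2$, the lowest homogeneous part of $w^{Q-1}$ is $(s+t)^{Q-1}$, which contains the non-zero monomial $s^{Q/2}t^{Q/2-1}$. Hence $d(l)=Q$. So $d(0)=1$, and $d$ increases only at $l=2^{k+1}-1$, where it increases by $2^k$. This gives
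\[\sum_{l\ge0}d(l)8^{-l}=\tfrac87(1+8\kappa).\]

For each $e\ge2$ there are $2^{e-2}$ monomials $\rho$ and two residues $r$. The values $e<2$ contribute $O(n)$. With $l=\lfloor(n-12-e)/3\rfloor$, we obtain
\[b(n)=\sum_{e=2}^{n-12}2^{e-2}\big(d(l)+d(l-1)\big)+O(n).\]
Therefore
\[\lim_{n\to\infty}\frac{b(n)}{2^n}=2^{-14}\cdot\frac74\cdot\frac98\sum_{l\ge0}d(l)8^{-l}=\frac{9(1+8\kappa)}{2^{16}}.\]
By~\eqref{eq:total}, the number $\Hdim(\Gamma)-\kappa/1792$ is rational.

\emph{Transcendence.} Ridout's theorem~\cite{ridout} implies that, for a real algebraic number $\alpha$, there are only finitely many pairs of integers $(a,n)$ with $n\ge0$ and $0<|\alpha-a/2^n|\le2^{-3n/2}$. Now $\kappa=\sum_k2^{-n_k}$ with $n_k=6\cdot2^k-k$, and $n_{k+1}\ge\frac32n_k+1$. The partial sums provide infinitely many such pairs, so $\kappa$ is transcendental.
\end{proof}

\begin{thm}\label{thm2}
Fix $0<\varepsilon<1/2$. No algorithm decides, given an automaton group whose dimension is either less than $\varepsilon$ or greater than $1-\varepsilon$, which of the two holds.
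\end{thm}
\begin{proof}
We may assume $\varepsilon$ rational. Paterson~\cite{paterson} proved that it is undecidable whether some product of given $3\times3$ integer matrices $B_1,\dots,B_k$ is zero. Given such matrices, let $\mu\ge1$ be an integer bounding their operator norms for the maximum norm. Put $q=2\mu+1$ and
\[Y=\{1,\dots,k\}\times\{-\mu,\dots,\mu\}^3.\]

Let $\Z^3$ act on $Y^*$ by addition with carries, as follows. For $v\in\Z^3$ and $(i,d)\in Y$, write $v+d=d'+qv'$ with $(i,d')\in Y$. Then $v$ sends $(i,d)$ to $(i,d')$, with state $v@(i,d)=B_iv'$. We regard these states as vectors. For a word $y=(i_1,d_1)\cdots(i_n,d_n)$ we have
\begin{equation}\label{eq:carry}
(v_1+v_2)@y=v_1@(v_2y)+v_2@y,\qquad(v_1+q^nv_2)@y=v_1@y+B_{i_n}\cdots B_{i_1}v_2.
\end{equation}

Let $H$ be the image of $\Z^3$. Put $\lambda_v(y)=1$ if $v@y\ne0$, and $\lambda_v(y)=0$ otherwise, and let $\Lambda=\{\lambda_v:\|v\|\le\mu\}$. The ball of radius $\mu$ is closed under taking states, and $\lambda_v(y\,\cdot)=\lambda_{v@y}$. So $G=\langle N,H,\Lambda\rangle$ is an automaton group. By the first identity in~\eqref{eq:carry},
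\[\Sigma=\{y\in Y^+:v@y\ne0\text{ for some }v\in\Z^3\}.\]

If no product of the $B_i$ is zero, the second identity shows that $\Sigma=Y^+$. Then $\Hdim(G)=\beta_1$ by Proposition~\ref{prop:density}.

If the product along some word $y$ is zero, then the set $\{v@y:v\in\Z^3\}$ is finite. Taking the state at the letter $(1,0)$ strictly decreases the norm of every non-zero vector. Hence some extension $y'$ of $y$ lies outside $\Sigma$. No word of $\Sigma$ has $y'$ as a factor, so $\Sigma$ has density $0$ and $\Hdim(G)=\beta_0$.

We can compute a prime $\ell$ with $\beta_0<\varepsilon$ and $\beta_1>1-\varepsilon$, and then the automaton of $G$. An algorithm as in the statement would thus solve Paterson's problem.
\end{proof}

The last proof uses counter machines, which were simulated in self-similar groups, in a different way, by Bartholdi and Mitrofanov~\cite{bm}. The idea of encoding configurations by characters, so that an invariant becomes a halting probability, is borrowed from Grabowski's work on $\ell^2$-Betti numbers~\cite{grabowski}.

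\begin{thm}\label{thm3}
A real number is the dimension of a finitely generated self-similar group if and only if it is upper semicomputable and lies in $[0,1)$.
\end{thm}
\begin{proof}
For the first direction we follow~\cite{spectra}. Let $G$ be finitely generated and self-similar. Then $V_{n+1}(G)$ embeds in $V_n(G)^X$, so $\delta_n(G)$ is non-increasing and $\Hdim(G)=\inf_n\delta_n(G)$. The groups $G_n$ can be computed from a finite table giving the action on $X$ and the states of the generators. So $\Hdim(G)$ is upper semicomputable. If it were $1$, then every $G_n$ would equal $(\Aut X^*)_n$, which maps onto $(\Z/2)^n$. This contradicts finite generation.

Conversely, the trivial group has dimension $0$, so let $\alpha\in(0,1)$ be upper semicomputable. Take $Y=\F_2^3$, and choose $\ell$ with $\beta_0<\alpha<\beta_1$. The number $\delta=(\alpha-\beta_0)/(\beta_1-\beta_0)$ is then the limit of a computable non-increasing sequence of rationals $\eta_k$.

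Consider the procedure that draws random bits $\xi_1,\xi_2,\dots$ and halts as soon as the binary number $0.\xi_1\dots\xi_k$ exceeds $\eta_k$. It runs forever with probability $\delta$. Machines with two counters simulate Turing machines step by step~\cite[Chapter~14]{minsky}. So there is a machine of the following kind that runs forever with probability $\delta$.

It has finitely many states and two counters, initially zero. At each step it reads one random bit and tests both counters for zero. It then either halts, or changes state and adds $-1$, $0$ or $1$ to each counter, keeping both non-negative. We arrange that the first step leaves the counters at zero. After $n\ge1$ steps they are then at most $n-1$.

Write a word $y\in Y^n$ as three binary tracks $(z,a,b)$. On binary words, let $\iota$ flip every letter, and let $\tau$ be given by $(\tau a)_1=a_1$ and $(\tau a)_i=a_i+a_{i-1}$ for $i>1$. Let $\iota_1,\tau_1$ act in this way on the track $a$, and $\iota_2,\tau_2$ on the track $b$. Let $H$ be the automaton group generated by these four isometries and their states. For $0\le m\le n-1$ we have
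\begin{equation}\label{eq:binomial}
(\tau^ma)_n=\sum_{i=0}^m\binom mi a_{n-i}.
\end{equation}

For each state $q$ of the machine, define $\lambda_q\colon Y^+\to\F_3$ as follows. Given $y=(z,a,b)\in Y^n$, run the machine for $n-1$ steps on the bits $z_{n-1},\dots,z_1$. If it has not halted, and is in state $q$ with counters $m_1,m_2$, put
\[\lambda_q(y)=(-1)^{(\tau^{m_1}a)_n+(\tau^{m_2}b)_n}.\]
Otherwise put $\lambda_q(y)=0$. Let $\Lambda$ be the set of these functions.

Let $\F_3[H]$ act on functions by precomposition. The track $z$ is fixed by $H$, so we may consider each $z$ separately. By~\eqref{eq:binomial}, the element $\iota_j$ changes the above sign if and only if $m_j=0$. So $(1-\iota_j)/2$ selects the words on which counter $j$ is zero, and $(1+\iota_j)/2$ selects the others. The element $\tau_j^{\pm1}$ replaces $m_j$ by $m_j\pm1$ in the sign.

Prefixing a letter $y_0$ to $y$ makes the machine perform one more step, on the $z$-bit of $y_0$. The new counters are at most $n-1$, so by~\eqref{eq:binomial} the new sign does not involve the other two bits of $y_0$. Summing over the transitions into a state $q'$, we conclude that $\lambda_{q'}(y_0\,\cdot)$ is an $\F_3[H]$-linear combination of the $\lambda_q$. Hence the finitely generated group $G=\langle N,H,\Lambda\rangle$ is self-similar.

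The union of the supports of the $\lambda_q$ is $H$-invariant. Its density in $Y^n$ is the probability that the machine survives $n-1$ steps, which tends to $\delta$. By Proposition~\ref{prop:density}, we have $\Hdim(G)=\alpha$.
\end{proof}

We end with the two corollaries. For a group $G$ on the binary tree, put $v_n=\log_2\#V_n(G)$. The series considered in~\cite{spectra,bsv} is $S_G(x)=\sum_{n\ge1}(2v_{n-1}-v_n)x^n$. It depends only on $\overline G$.

\begin{cor}
The series $S_\Gamma$ is not a rational function.
\end{cor}
\begin{proof}
Telescoping gives $S_\Gamma(1/2)=1-\Hdim(\Gamma)$. A rational power series with integer coefficients lies in $\mathbb Q(x)$, so its sum at $1/2$ would be rational. This contradicts Theorem~\ref{thm1}.
\end{proof}

\begin{cor}
There is a finitely generated self-similar group whose dimension is not a computable number.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm3} to $1-\sum_{n\in E}2^{-n}$, where $E$ is a recursively enumerable, non-recursive set of positive integers.
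\end{proof}

\begin{thebibliography}{99}

\bibitem{abercrombie} A.~G. Abercrombie, \emph{Subgroups and subrings of profinite rings}, Math. Proc. Cambridge Philos. Soc. \textbf{116} (1994), 209--222.

\bibitem{abertvirag} M.~Ab\'ert and B.~Vir\'ag, \emph{Dimension and randomness in groups acting on rooted trees}, J. Amer. Math. Soc. \textbf{18} (2005), 157--192.

\bibitem{barneashalev} Y.~Barnea and A.~Shalev, \emph{Hausdorff dimension, pro-$p$ groups, and Kac--Moody algebras}, Trans. Amer. Math. Soc. \textbf{349} (1997), 5073--5091.

\bibitem{bartholdi} L.~Bartholdi, \emph{Branch rings, thinned rings, tree enveloping rings}, Israel J. Math. \textbf{154} (2006), 93--139.

\bibitem{bm} L.~Bartholdi and I.~Mitrofanov, \emph{The word and order problems for self-similar and automata groups}, arXiv:1710.10109.

\bibitem{bartholdinoce} L.~Bartholdi and M.~Noce, \emph{Tree languages and branched groups}, arXiv:2203.12963.

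\bibitem{spectra} J.~Fari\~na-Asategui, \emph{Restricted Hausdorff spectra of $q$-adic automorphisms}, arXiv:2308.16508.

\bibitem{algorithm} J.~Fari\~na-Asategui, \emph{An algorithm to compute the Hausdorff dimension of regular branch groups}, arXiv:2502.09113.

\bibitem{bsv} J.~Fari\~na-Asategui and M.~E. Garciarena, \emph{The Hausdorff dimension of the generalized Brunner--Sidki--Vieira groups}, arXiv:2403.16876.

\bibitem{grabowski} \L.~Grabowski, \emph{On Turing dynamical systems and the Atiyah problem}, Invent. Math. \textbf{198} (2014), 27--69.

\bibitem{grigorchuk} R.~I. Grigorchuk, \emph{Solved and unsolved problems around one group}, Infinite groups: geometric, combinatorial and dynamical aspects, Progr. Math. \textbf{248}, Birkh\"auser, 2005, 117--218.

\bibitem{hm} M.~Hochman and T.~Meyerovitch, \emph{A characterization of the entropies of multidimensional shifts of finite type}, Ann. of Math. (2) \textbf{171} (2010), 2011--2038.

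\bibitem{kaloujnine} L.~Kaloujnine, \emph{La structure des $p$-groupes de Sylow des groupes sym\'etriques finis}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{65} (1948), 239--276.

\bibitem{minsky} M.~L. Minsky, \emph{Computation: finite and infinite machines}, Prentice-Hall, 1967.

\bibitem{neumann} P.~M. Neumann, \emph{Some questions of Edjvet and Pride about infinite groups}, Illinois J. Math. \textbf{30} (1986), 301--316.

\bibitem{paterson} M.~S. Paterson, \emph{Unsolvability in $3\times3$ matrices}, Studies in Appl. Math. \textbf{49} (1970), 105--107.

\bibitem{ridout} D.~Ridout, \emph{Rational approximations to algebraic numbers}, Mathematika \textbf{4} (1957), 125--131.

\bibitem{siegenthaler} O.~Siegenthaler, \emph{Hausdorff dimension of some groups acting on the binary tree}, J. Group Theory \textbf{11} (2008), 555--567.

\bibitem{sunic} Z.~\v{S}uni\'c, \emph{Hausdorff dimension in a family of self-similar groups}, Geom. Dedicata \textbf{124} (2007), 213--236.

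\end{thebibliography}

\end{document}
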